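\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{pp}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem*{remark*}{Remark}

\begin{document}
\title[The attenuated V-line transform]{Uniqueness and artifacts in the inversion of the attenuated V-line transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the attenuated V-line transform with vertices on a convex curve and axes normal to it, for an arbitrary smooth attenuation. We prove that it is injective for generic curves and for all curves with a point of zero curvature. For the circle it need not be: we construct a smooth nonnegative attenuation and a compactly supported distribution whose transform vanishes. We also give a necessary and sufficient condition for the sharp stability estimate, in terms of the billiard inside the curve. In the disk, an open and dense set of attenuations leads to a loss of all derivatives.
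\end{abstract}
\maketitle

\section{Introduction}
The subject of this work is the V-line transform with attenuation, which is the planar model of Single Photon Emission Computed Tomography (SPECT) with a Compton camera. Let $\Omega\subset\R^2$ be a bounded convex domain with smooth boundary, called the \emph{detector}. Let $f$ be the source and $a$ the known attenuation. For a vertex $z\in\partial\Omega$, let $e_\pm$ be the unit vectors making angles $\pm\beta$ with the inner normal. The data are
\[
\B_af(z,\beta)=\sum_\pm\int_0^\infty f(z+te_\pm)\exp\Big(-\int_0^ta(z+re_\pm)\,dr\Big)dt .
\]
The two rays form a broken ray reflected at $z$. We ask whether $\B_af$ determines $f$, whether it determines the singularities of $f$, and how stably.

In classical SPECT each ray is measured separately. The attenuated X-ray transform is then injective for every smooth $a$, by Arbuzov--Bukhgeim--Kazantsev \cite{ABK} and Novikov \cite{Nov}, although this fails for general weights \cite{Bo93}. A Compton camera only records sums of two such integrals, and much less is known. For a circular detector, circular harmonics give uniqueness when $a=0$ \cite{MH,SH}. They also cover small constant $a$ \cite{HMS} and certain weights that depend on the distance to the vertex \cite{HS}. See \cite{LL} for recent work on sampling with constant attenuation. We know of no earlier uniqueness theorem, or counterexample, for a variable attenuation.

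The microlocal study of the problem was begun by Zhang \cite{Zh}, in the line of \cite{SU,MSU,HoMS}. That paper shows that a singularity can be canceled by a conjugate one on the reflected ray. With full data, a singularity is recovered if its chain of successive conjugate covectors terminates. In the disk, the chains that do not terminate are the radial ones. This leaves open which infinite chains actually obstruct stability, for a general detector or in the presence of attenuation. For the geodesic ray transform, attenuation is known to help: it can restore the stability lost at a pair of conjugate points \cite{MSU,HoMS}.

Our main results are as follows.
\begin{itemize}
\item[(1)] If $\B_af=0$ and $f\neq0$, then the convex hull of $\supp f$ is a caustic of the billiard in $\Omega$. If the curvature of the detector vanishes somewhere, $\B_a$ is injective for every $a$. For each $a$, it is injective for a generic detector of positive curvature (Theorem \ref{unique}).
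\item[(2)] The sharp $H^m\to H^{m+1/2}$ estimate holds, up to a compact term, if and only if an explicit weight is unbounded along every infinite chain (Theorem \ref{stable}). A dense set of detectors gives Lipschitz stability on a prescribed compact set for all attenuations (Example \ref{polygon}).
\item[(3)] The analogue of Novikov's theorem is false for the circle. There are a smooth $a\ge0$ and a compactly supported distribution $f\ne0$ with $\B_af=0$ (Theorem \ref{kernel}).
\item[(4)] For the circle and an open dense set of attenuations, there are nonsmooth sources of arbitrarily high finite regularity with smooth data, and no H\"older stability holds (Theorem \ref{loss}).
\end{itemize}
The source in (3) has a bounded Fourier transform, as a point source does, but it is not a function. We do not decide whether there is such an example in $L^2$.

Section \ref{conj} describes the chains. Sections \ref{uniq} and \ref{micro} treat uniqueness and stability for general detectors, and Section \ref{circle} treats the circle.

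We close with the assumptions and notation. Throughout, $a\in C^\infty(\R^2)$ is real and $f\in\E'(\Omega)$. For compact $K\subset\Omega$, $H^m_K$ is the space of $H^m$ distributions supported in $K$. Put $v(\alpha)=(\cos\alpha,\sin\alpha)$ and $w(\alpha)=(-\sin\alpha,\cos\alpha)$. The pair $\ell=(s,\alpha)$ denotes the line $\langle x,w(\alpha)\rangle=s$ with direction $v(\alpha)$. Let $\LL$ be the open annulus of directed lines that meet $\Omega$, and let $J(s,\alpha)=(-s,\alpha+\pi)$ reverse the direction.

Reflection at the exit point defines the billiard map $\chi$. It is a diffeomorphism of $\LL$ that preserves $ds\wedge d\alpha$, and $J\chi J=\chi^{-1}$. The involution $\iota=J\circ\chi$ exchanges the two lines that end at the vertex of a V-line. Let $A(x,\alpha)$ be the integral of $a$ from $x$ to $\partial\Omega$ in the direction $v(\alpha)$. We regard the data as a distribution on $\LL$:
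\[
R_af(\ell)=\int_\ell e^{-A(x,\alpha)}f(x),\qquad \B_af=R_af+\iota^*R_af .
\]
We write $R=R_0$ for the Radon transform.

\section{Conjugate Points and Caustics}\label{conj}
Let $x\in\ell=(s,\alpha)$ and $\xi=\lambda w(\alpha)$ with $\lambda\ne0$. The canonical relation of $R$ associates with $(x,\xi)$ the covector
\[
p=(s,\alpha,\hat s,\hat\alpha)=\big(\ell,\ \lambda(ds+\langle x,v(\alpha)\rangle\,d\alpha)\big)\in T^*\LL .
\]
The covector $p$ determines $(x,\xi)$. For compact $K\subset\Omega$, let $\C_K$ be the closed cone of those $p$ with $x\in K$. Let $\hat\chi$ be the lift of $\chi$ to $T^*\LL$. By \cite[Theorem 1, Corollary 1]{Zh}, two such covectors satisfy $\hat\chi p_0=p_1$ exactly when $\ell_1=\chi\ell_0$ and
\begin{equation}\label{mirror}
\frac1d+\frac1{d'}=\frac{2\kappa}{\cos\beta},\qquad \lambda_1=\frac{d}{d'}\,\lambda_0 .
\end{equation}
Here $d$ and $d'$ are the distances from $x_0$ and $x_1$ to the vertex, $\kappa\ge0$ is the curvature there, and $\beta$ is the angle of incidence. In this case $(x_0,\xi_0)$ and $(x_1,\xi_1)$ are called \emph{conjugate}.

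A \emph{complete chain in $K$} is an orbit $p_n=\hat\chi^np_0$, $n\in\mathbb Z$, contained in $\C_K$. We write $(x_n,\xi_n)$ for its covectors in $\Omega$, and $z_n$ for the vertex between $x_n$ and $x_{n+1}$. Modulo positive scaling, the complete chains in $K$ form a compact space, on which $\hat\chi$ acts. We will apply to this space the following lemma, which is modeled on Ma\~n\'e's work on quasi-Anosov maps \cite{Mane}.

\begin{lm}\label{cocycle}
Let $T$ be a homeomorphism of a compact space $X$. Let $\rho_n>0$ be continuous, with $\rho_{n+j}(p)=\rho_n(T^jp)\rho_j(p)$. Suppose $\sup_{n\in\mathbb Z}\rho_n(p)=\infty$ for every $p$. Then there is an $N$ such that, for all $p\in X$ and $k\ge1$, we have $\rho_n(p)>2^k$ for some $|n|\le kN$.
\end{lm}
\begin{proof}
The open sets $\{\rho_n>2\}$ cover $X$, so those with $|n|\le N$ do for some $N$. This is the case $k=1$. Apply it $k$ times in succession.
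\end{proof}

Let $K\subset\Omega$ be compact, convex and nonempty; a point or a segment is allowed. Put
\[
h(\alpha)=\min_{x\in K}\langle x,w(\alpha)\rangle,\qquad \Gamma_K=\{s=h(\alpha)\}.
\]
Thus $\Gamma_K$ consists of the supporting lines that have $K$ on their left. We call $K$ a \emph{caustic} if $\chi(\Gamma_K)=\Gamma_K$.

\begin{lm}\label{caustic}
If $K$ is a caustic, then every line of $\Gamma_K$ carries a complete chain in $K$. Moreover, some complete chain in $K$ has $\sup_n|\xi_n|<\infty$.
\end{lm}
\begin{proof}
Since $h$ is Lipschitz, $\chi$ acts on $\Gamma_K$ by a bi-Lipschitz homeomorphism $\alpha\mapsto\phi(\alpha)$ of the circle. So for almost every $\alpha$, the function $h$ is differentiable at all the points $\phi^n(\alpha)$. At such points $h'=-\langle x,v\rangle$, where $x\in K$ is the point of contact. Hence $ds-h'd\alpha\in\C_K$.

The map $d\chi^n$ sends the tangent $h'\partial_s+\partial_\alpha$ to $(\phi^n)'(\alpha)$ times the corresponding tangent at $\phi^n(\alpha)$. As $\chi$ preserves $ds\wedge d\alpha$, the lift $\hat\chi^n$ does the same to $ds-h'd\alpha$. We obtain a complete chain in $K$ with $|\xi_n|/|\xi_0|=|(\phi^n)'(\alpha)|$. The first claim follows by compactness.

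If the second claim failed, Lemma \ref{cocycle} would give $\sum_{|n|\le kN}|(\phi^n)'|>2^k$ almost everywhere. The mean value of this sum is $2kN+1$, which is a contradiction for large $k$.
\end{proof}

\section{Uniqueness}\label{uniq}
\subsection{Supporting lines}
For analytic $a$, the next statement is contained in the support theorem of Boman and Quinto \cite{BQ}. We need it for smooth $a$, and with only one direction on each line, so we give a proof. It uses the holomorphic integrating factors of \cite{ABK,Nov}.

\begin{pp}\label{support}
Let $0\ne f\in\E'(\Omega)$, and let $K$ be the convex hull of $\supp f$. Then every directed supporting line of $K$ belongs to $\supp R_af$.
\end{pp}
\begin{proof}
Suppose not. The supporting lines that touch $K$ at a single point are dense among all supporting lines. We can therefore choose orthonormal coordinates $y=(y_1,y_2)$ and numbers $\epsilon,c>0$ with the following properties:
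\begin{itemize}
\item $K\subset\{y_2\ge0\}$ and $K\cap\{y_2=0\}=\{0\}$;
\item $R_af=0$ on the lines $y_2=\nu y_1+\eta$, directed towards increasing $y_1$, for $|\nu|\le\epsilon$ and $\eta<c$.
\end{itemize}
The origin is an extreme point of $K$, so it lies in $\supp f$. We show that $f=0$ near the origin. Treating real and imaginary parts separately, we may assume that $f$ is real and supported in $K$. Let $N$ be its order.

\emph{Step 1.} Cut off $a$ outside $\overline\Omega$. By \cite[Lemma 2.1]{Nat}, there is a smooth function $G(y,\zeta)$ on $\R^2\times\{|\zeta|\le1\}$, holomorphic in $\zeta$, with $v(\alpha)\cdot\nabla_yG(y,e^{i\alpha})=a(y)$. Then $G+A$ is constant on each chord. So the integrals of $e^Gf$ over the lines above also vanish.

A line of slope $\nu$ has direction $\zeta(\nu)=\sqrt{(1+i\nu)/(1-i\nu)}$, and $|\zeta(\nu)|<1$ when $\operatorname{Im}\nu>0$. For $\sigma\ge1$, consider
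\[
\Phi(\nu)=\big\langle f,\ e^{G(\cdot,\zeta(\nu))}e^{-\sigma(y_2-\nu y_1)}\big\rangle .
\]
It is holomorphic in the upper half of the disk $|\nu|<\epsilon$, and bounded there by $C\sigma^Ne^{C\sigma}$. On the real diameter it is bounded by $C\sigma^Ne^{-c\sigma}$. Fix $k>0$. The harmonic measure of the semicircle at $\nu=ik/\sigma$ is $O(k/\sigma)$. The two constants theorem gives
\begin{equation}\label{decay}
|\Phi(ik/\sigma)|\le C_k\,\sigma^Ne^{-c\sigma}\qquad\text{as }\sigma\to\infty .
\end{equation}

\emph{Step 2.} For $\operatorname{Re}\mu>0$, put
\[
\sigma=\frac12\Big(\mu+\frac{k^2}{\mu}\Big),\qquad \zeta=\frac{\mu-k}{\mu+k},\qquad
\Psi(\mu)=\frac{\langle f,\ e^{G(\cdot,\zeta)}e^{iky_1-\sigma y_2}\rangle}{(1+k+\sigma)^N}.
\]
Then $\operatorname{Re}\sigma>0$ and $|\zeta|<1$. So $\Psi$ is holomorphic and bounded by a constant $C$ independent of $k$. For real $\mu>k$ we have $\zeta=\zeta(ik/\sigma)$, and \eqref{decay} gives $\Psi(\mu)=O(e^{-c\mu/2})$. By the Phragm\'en--Lindel\"of principle,
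\[
|\Psi(\mu)|\le Ce^{-c\operatorname{Re}\mu/2},
\]
with the same constant $C$.

Every $\sigma=\tau+il$ with $\tau>0$ arises from some $\mu$ with $|\mu|\ge k$, and then $\operatorname{Re}\mu\ge\tau$. Negative $k$ are reached by complex conjugation. Thus, for each $\tau\ge1$ and $\mathbf k\in\R^2$ with $\mathbf k_1\ne0$, there is a function $G_{\mathbf k,\tau}(y)$ with
\begin{equation}\label{carl}
\big|\langle e^{-\tau y_2}f,\ e^{G_{\mathbf k,\tau}}e^{-i\mathbf k\cdot y}\rangle\big|\le C\tau^N\langle\mathbf k/\tau\rangle^Ne^{-c\tau/2}.
\end{equation}
These functions lie in a bounded subset of $C^\infty(\R^2)$. After subtracting constants, we may assume $G_{\mathbf k,\tau}(0)=0$.

\emph{Step 3.} Given $\delta>0$, choose $c'\in(0,c/2)$ and a cutoff $\psi(y_2)$, equal to $1$ for $y_2\le c'$, with $K\cap\supp\psi\subset\{|y|<\delta\}$. Put
\[
u=e^{-\tau y_2}\psi f,\qquad M=\sup_{\mathbf k}|\hat u(\mathbf k)|\langle\mathbf k/\tau\rangle^{-N}<\infty .
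\]
Inequality \eqref{carl} remains true with $u$ in place of $e^{-\tau y_2}f$, if we replace $c/2$ by $c'$ and $C$ by $C_\delta$.

Near $\supp u$ we have $e^{G_{\mathbf k,\tau}}=1+r$, where $r=\theta(y/\delta)(e^{G_{\mathbf k,\tau}}-1)$ and $\theta$ is a fixed cutoff. Uniformly in $\mathbf k$, $\tau$ and $\delta$,
\[
|\hat r(\mathbf q)|\le C\delta^3\langle\delta\mathbf q\rangle^{-N-3}.
\]
For $\tau\ge1/\delta$, Peetre's inequality gives $|\widehat{ru}(\mathbf k)|\le C\delta M\langle\mathbf k/\tau\rangle^N$. Therefore $M\le C\delta M+C_\delta\tau^Ne^{-c'\tau}$. Fixing $\delta$ small, we get $M\le C\tau^Ne^{-c'\tau}$.

If a test function $\varphi$ is supported in $\{y_2<c'\}$, it follows that $\langle f,\varphi\rangle=\langle u,e^{\tau y_2}\varphi\rangle\to0$ as $\tau\to\infty$. So $f=0$ near the origin.
\end{proof}

\subsection{Injectivity}
We identify a domain of positive curvature with its support function $H\in C^\infty(S^1)$, where $H+H''>0$. These functions form an open subset of a Fr\'echet space.

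\begin{theorem}\label{unique}
Let $a\in C^\infty(\R^2)$ be real.
\begin{itemize}
\item[(a)] If $0\ne f\in\E'(\Omega)$ and $\B_af=0$, then the convex hull of $\supp f$ is a caustic.
\item[(b)] If the curvature of $\partial\Omega$ vanishes at some point, then $\B_a$ is injective on $\E'(\Omega)$.
\item[(c)] For a residual set of domains $\Omega$ of positive curvature, $\B_a$ is injective on $\E'(\Omega)$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $K$ be the convex hull, and let $O=\{s<h(\alpha)\}\subset\LL$. This is one of the two components of $\LL\setminus\Gamma_K$. The distribution $g=R_af$ vanishes on $O$ and on $JO$. Since $\iota^*g=-g$, it also vanishes on $\iota JO=\chi^{-1}O$ and on $\iota O=J\chi O$. By Proposition \ref{support}, $\supp g$ contains $\Gamma_K$ and $J\Gamma_K$. So the connected sets $\chi^{\pm1}O$ do not meet $\Gamma_K$.

Both sets meet $O$, because a short counterclockwise chord near a point of positive curvature is reflected to another such chord. Hence $\chi^{\pm1}O\subset O$. Therefore $\chi O=O$, and $\chi\Gamma_K=\Gamma_K$.

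(b) Suppose $K$ is a caustic. Some line of $\Gamma_K$ exits $\Omega$ at the point where $\kappa=0$. By Lemma \ref{caustic} it carries a complete chain, which contradicts \eqref{mirror}. Now apply (a). The absence of caustics in such a domain is due to Mather \cite{Mather}.

(c) Let $f\ne0$ be real, with $\B_af=0$. For $k\in\mathbb Z$ and $z\notin\supp f$, define
\[
u_k(z)=\Big\langle f(x),\ \frac{e^{ik\arg(z-x)}}{|z-x|}\exp\Big(-\int_{[x,z]}a\Big)\Big\rangle .
\]
For $z\in\partial\Omega$, these are the Fourier coefficients in $\alpha$ of $R_af$ on the lines that exit at $z$. Since $R_af\ne0$, we have $u_k(z_0)\ne0$ for some $k$ and some $z_0\in\partial\Omega$.

Let $e^{i\varphi}$ be the outer normal at $z$. On the lines that exit at $z$, $R_af$ is real and odd about $\alpha=\varphi$. So $e^{-ik\varphi}u_k(z)$ is imaginary. It follows that $k\ne0$ and that
\begin{equation}\label{ode}
k\varphi=\arg u_k+\text{const}\qquad\text{on $\partial\Omega$ near $z_0$.}
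\end{equation}
Choose an integer $N$ that bounds $\|f\|_{H^{-N}}$, $|k|$, $|u_k(z_0)|^{-1}$, $\operatorname{dist}(z_0,\supp f)^{-1}$ and $\sup_\Omega|x|$. Differentiate \eqref{ode} repeatedly with respect to arc length. This gives $|\kappa^{(j)}(z_0)|\le C_{N,j}$ for all $j\ge0$, with constants that depend only on $a$, $N$ and $j$.

Let $E_N$ be the set of domains that have a boundary point at which all these bounds hold. It is closed, and it remains to show that it has empty interior. Given $H$ and $j\ge3$, let $H_n=H+n^{-j}\cos n\varphi$, so that $H_n\to H$ in $C^{j-1}$. The radii of curvature $\rho_n=H_n+H_n''$ stay bounded, while
\[
|\partial_\varphi^{j}\rho_n|+|\partial_\varphi^{j+1}\rho_n|\to\infty\quad\text{uniformly in }\varphi .
\]
Since $\partial_\varphi$ is $\rho_n$ times the arc length derivative, $H_n\notin E_N$ for large $n$.
\end{proof}

\section{Microlocal analysis for the global problem}\label{micro}
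Fix a compact set $K\subset\Omega$. We write $\equiv$ for equality up to a smoothing operator. The operators $R_a$ and $R$ are elliptic Fourier integral operators of order $-1/2$ with the same canonical relation, and this relation embeds in $T^*\LL$. Solving for the symbol order by order, we find a classical pseudodifferential operator $c$ of order $0$ on $\LL$ such that $R_a\equiv cR$ on distributions supported near $K$. Near $\C_K$ its principal symbol is $\sigma_c=e^{-A(x,\alpha)}$. We extend $c$ so that $\sigma_c>0$ everywhere and $c-1$ has a compactly supported kernel. Inverses below are parametrices of the same type.

Put $\tilde c=J^*cJ^*$. Since $J^*R=R$ and $\iota^*=\chi^*J^*$, we have
\begin{equation}\label{reduce}
\B_af\equiv c\,(1-F)Rf,\qquad F=-c^{-1}\chi^*\tilde c .
\end{equation}
Thus the problem is one about a weighted shift; see \cite{Ant} for the general theory of such operators.

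Let $b(p)=\log\sigma_c(p)-\log\sigma_{\tilde c}(\hat\chi p)$. Define $b_n$, for $n\in\mathbb Z$, by $b_0=0$ and $b_{n+1}=b_n+b\circ\hat\chi^n$. Along a complete chain in $K$,
\[
b_{n+1}-b_n=\int_{[z_n,x_{n+1}]}a\ -\int_{[x_n,z_n]}a .
\]
By Egorov's theorem, $F^n\equiv c_n(\chi^n)^*$, where $c_n$ has order $0$ and principal symbol $(-1)^ne^{-b_n}$. For $m\in\R$, define the \emph{weight} of a complete chain by
\begin{equation}\label{weight}
W_n=\Big(\frac{|\xi_n|}{|\xi_0|}\Big)^{m+1/2}e^{b_n}.
\end{equation}

To construct artifacts, we need to pass from $\LL$ back to $\Omega$. Call a family \emph{negligible} if it is $O(\lambda^{-\infty})$ in $C^\infty$ as $\lambda\to\infty$.

\begin{lm}\label{lift}
Let $K_1$ be a compact subset of the interior of $K$. Let $g=g_\lambda$ be polynomially bounded in $L^2$. Suppose it is microlocalized, with semiclassical parameter $1/\lambda$, in a compact subset of $\C_{K_1}\cap\{\hat s>0\}$. Then there are $f=f_\lambda\in C^\infty$, supported in $K$, such that up to negligible terms
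\[
\B_af=(1+\iota^*)\,c\,(1-F)g
\]
and $\|f\|_{H^m}\asymp\|g\|_{H^{m+1/2}}$ for every $m$. The constants depend only on $K$ and $m$.
\end{lm}
\begin{proof}
Take $f=\frac1{2\pi}\psi R^*|D_s|g$, where $\psi$ is supported in $K$ and equals $1$ near $K_1$. By the Fourier slice theorem, $Rf=g+J^*g$ up to a negligible term. The two summands are microlocalized in $\{\hat s>0\}$ and $\{\hat s<0\}$, and $\|Rf\|_{H^{m+1/2}}\asymp\|f\|_{H^m}$. This gives the comparison of norms. Finally,
\[
(1+\iota^*)cJ^*g=(1+\iota^*)\iota^*J^*\tilde cg=(1+\iota^*)\chi^*\tilde cg,
\]
which gives the formula for $\B_af$.
\end{proof}

\begin{theorem}\label{stable}
{\rm(a)} Let $U\subset\Omega$ be open and $m\in\R$. The estimate
\begin{equation}\label{est}
\|f\|_{H^m}\le C_K\big(\|\B_af\|_{H^{m+1/2}}+\|f\|_{H^{m-1}}\big),\qquad f\in H^m_K,
\end{equation}
holds for every compact $K\subset U$ if and only if $\sup_{n\in\mathbb Z}W_n=\infty$ for every complete chain in a compact subset of $U$.

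{\rm(b)} Let $K\subset\Omega$ be compact and convex. Suppose $\sup_{n\in\mathbb Z}|\xi_n|=\infty$ for every complete chain in $K$. Then, for every $a$, the transform $\B_a$ is injective on $\E'(K)$, and there is an $m_0$ with the following property. If $m'\ge m>m_0$, $f\in H^m_K$ and $\B_af\in H^{m'+1/2}$, then $f\in H^{m'}$ and
\[
\|f\|_{H^{m'}}\le C\|\B_af\|_{H^{m'+1/2}} .
\]
One can take $m_0=-1/2$ if $a=0$, and $m_0=-\infty$ if there is no complete chain in $K$.
\end{theorem}
\begin{proof}
Put $t=m+1/2$ and $|p|^2=\hat s^2+\hat\alpha^2$. On $\C_K$ we have $|p|\asymp|\xi|$. So we may replace \eqref{weight} by $W_n(p)=(|\hat\chi^np|/|p|)^te^{b_n(p)}$, which is defined for all $p\neq0$. We regard $\LL$ as an open subset of a flat torus.

Let $Q$ be a compactly supported pseudodifferential operator of order $0$ with principal symbol $q$. Then $\langle D\rangle^tQF^n\langle D\rangle^{-t}$ is, modulo compact operators, the product of the $L^2$ isometry $(\chi^n)^*$ and an operator with principal symbol $\pm q/W_n$. Hence the essential norm of $QF^n$ on $H^t$ is at most $\sup|q|/W_n$.

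\emph{Sufficiency in} (a). Apply Lemma \ref{cocycle} to $W_n$ on the complete chains in $K$, and choose $k$ with $(2kN+1)2^{-k}<1/2$. Every $p\ne0$ satisfies at least one of the following open conditions:
\begin{itemize}
\item $W_n(p)>2^k$ for some $|n|\le kN$;
\item $\hat\chi^np\notin\C_K$ for some $n\in\mathbb Z$.
\end{itemize}
Take a finite microlocal partition of unity over the lines that meet $K$, subordinate to these conditions, with principal symbols in $[0,1]$. It consists of operators $Q_n$, $|n|\le kN$, with $W_n>2^k$ on the microsupport of $Q_n$, and of operators $Q_j'$ such that $Q_j'F^{n_j}R$ is smoothing on $\E'(K)$ for some $n_j$.

Let $g=Rf$. By \eqref{reduce}, $g\equiv F^ng+E_n\B_af$ for each $n$, where $E_n$ is a finite sum of operators of order $0$. Applying the partition of unity, we obtain
\[
g=Lg+E\B_af+Sf,\qquad L=\sum_{|n|\le kN}Q_nF^n .
\]
Here $E$ preserves all Sobolev spaces and $S$ is smoothing. The essential norm of $L$ on $H^t$ is less than $1/2$. If $\Pi$ is the projection onto sufficiently high frequencies, then $\|L\Pi\|_{H^t\to H^t}\le1/2$. Hence
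\begin{equation}\label{neumann}
g=\sum_{j\ge0}(L\Pi)^j\big(L(1-\Pi)g+E\B_af+Sf\big).
\end{equation}
This gives \eqref{est}, because $1-\Pi$ is smoothing.

\emph{Proof of} (b). Injectivity follows from Theorem \ref{unique}(a) and Lemma \ref{caustic}.

Next apply Lemma \ref{cocycle} to $|\hat\chi^np|/|p|$, and let $t_0=N\sup|b|/\log2$. If $|n|\le kN$ and $|\hat\chi^np|>2^k|p|$, then $W_n(p)\ge2^{k(t-t_0)}$ for $t>t_0$. Choose $k$ large and repeat the construction above. The same operator $L$ then has essential norm less than $1/2$ on both $H^t$ and $H^{m'+1/2}$. For a suitable $\Pi$, the series \eqref{neumann} converges in both spaces. So $f\in H^{m'}$, and \eqref{est} holds with $m'$ in place of $m$. Injectivity and the compactness of $H^{m'}_K\subset H^{m'-1}$ remove the last term.

We can thus take $m_0=t_0-1/2$. If $a=0$, then $c=1$ and $t_0=0$. If there is no complete chain, we can take $L=0$.

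\emph{Necessity in} (a). Suppose a complete chain has $W_n\le C_0$ for all $n$, and lies in a compact subset of $U$. Let $K\subset U$ be a compact neighborhood of that subset. We may assume $\hat s>0$ along the chain. Fix $N$.

By \eqref{mirror}, if $x_0$ moves forward along its line, then so does every $x_n$, and every ratio $|\xi_{n+1}|/|\xi_n|$ strictly decreases. After an arbitrarily small such move, the covectors $p_n$ with $|n|\le N$ are distinct. They still lie over the interior of $K$ and satisfy $W_n\le2C_0$.

Let $e$ be a wave packet at $p_0$ with parameter $1/\lambda$ and $\|e\|_{H^t}=1$. Then $F^{-n}e$ is a wave packet at $p_n$, and its $H^t$ norm tends to $W_n$ as $\lambda\to\infty$. These packets are asymptotically orthogonal. Set
\[
g=\sum_{|n|<N}\Big(1-\frac{|n|}N\Big)F^{-n}e .
\]
Then $\liminf\|g\|_{H^t}\ge1$, while
\[
\limsup\|(1-F)g\|^2_{H^t}\le\frac{4C_0^2(2N+1)}{N^2},\qquad \|g\|_{H^{t-1}}\to0 .
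\]
By Lemma \ref{lift}, this contradicts \eqref{est} when $N$ is large.
\end{proof}

\begin{remark*}
Suppose $a=0$ and $m>-1/2$. Then the obstruction is exactly a complete chain with bounded frequencies; completeness alone does not suffice for the criterion to fail. By Lemma \ref{caustic}, \eqref{est} fails on every neighborhood of a caustic, such as a confocal ellipse inside an elliptical detector. A smooth detector of positive curvature has caustics near the boundary \cite{Laz}, so for such a detector the criterion always fails with $U=\Omega$.
\end{remark*}

\begin{eg}\label{polygon}
Let $K\subset\Omega$ be compact and convex. We show that there are detectors of positive curvature, arbitrarily close to $\partial\Omega$, with no complete chain in $K$. For these, Theorem \ref{stable}(b) holds for all $a$ and all $m$.

Take a convex polygon close to $\Omega$ with $K$ in its interior. After a small perturbation, it has no triple of corners $q_0,q_1,q_2$ of the following kind: $q_1$ is an endpoint of an edge $e$, the corners $q_0,q_2$ (possibly equal) are not on $e$, and the normal to $e$ bisects the angle $q_0q_1q_2$.

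Convolve the support function with an even unimodal mollifier $\psi_\epsilon$ supported in $[-\epsilon,\epsilon]$, and add $\epsilon$. The resulting radius of curvature is
\[
\rho(\varphi)=\epsilon+\sum_i|e_i|\,\psi_\epsilon(\varphi-\varphi_i),
\]
where the edge $e_i$ has normal angle $\varphi_i$. At every vertex of a complete chain in $K$, \eqref{mirror} gives $C^{-1}\le\rho\le C$, with $C$ independent of $\epsilon$. The lower bound puts the normal within $\epsilon$ of some $\varphi_i$. The upper bound and unimodality then put the vertex within $O(\epsilon)$ of an endpoint of $e_i$. If complete chains existed for arbitrarily small $\epsilon$, three consecutive vertices would converge along a subsequence to an excluded triple.
\end{eg}

\section{The circular detector}\label{circle}
Let $\Omega$ be the unit disk. Then
\[
\chi(s,\alpha)=(s,\alpha+\omega(s)),\qquad\omega(s)=2\arccos(-s),
\]
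and every concentric disk is a caustic.

\subsection{Non-uniqueness}
We look for a source whose Radon transform is carried by the tangent lines to finitely many circles. Distributions of this type, for a single circle or ellipse, were studied by Boman \cite{Bo21}. We first arrange that the two rays of each V-line contribute with opposite signs. We then choose the attenuation so that the magnitudes agree.

\begin{theorem}\label{kernel}
There are $a\in C_c^\infty(\Omega)$ with $a\ge0$, and a nonzero $f\in\E'(\Omega)$ with bounded Fourier transform, such that $\B_af=0$.
\end{theorem}
\begin{proof}
\emph{Step 1: the signs.} Let $T_m$ be the Chebyshev polynomial, and $Z_m$ the set of its positive zeros. If $s=\cos\theta\in Z_m$, then $\cos m\theta=0$, and so
\[
\cos m(\alpha+\omega(s))=-\cos m\alpha .
\]
Let $\mathcal P_m$ be the span of the powers $s^k$ with $0\le k<m$ and $k\equiv m\pmod2$. Both $\dim\mathcal P_m$ and $\#Z_m$ equal $\lfloor m/2\rfloor$, and evaluation on $Z_m$ is an isomorphism on $\mathcal P_m$.

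We construct a finite set $S\subset(0,1)$ and trigonometric polynomials $\phi_s=\sum_m\gamma_{m,s}\cos m\alpha$, $s\in S$, not all zero, such that:
\begin{itemize}
\item[(i)] $\sum_{s\in S}\gamma_{m,s}\,p(s)=0$ for all $m$ and all $p\in\mathcal P_m$;
\item[(ii)] $\phi_s=P_s\psi_s$, where $P_s>0$ is smooth and $\psi_s(\alpha+\omega(s))=-\psi_s(\alpha)$.
\end{itemize}
Let $n$ be a large odd integer, and put
\[
S=Z_2\cup Z_n\cup Z_{n-4}\cup Z_{2n-2}.
\]
These four sets are disjoint. Indeed, $Z_m$ and $Z_{m'}$ can meet only if $m$ and $m'$ contain the same power of $2$, and the odd numbers $n$ and $n-4$ are coprime.

We have $Z_2=\{s_*\}$ with $s_*=1/\sqrt2$. The Lagrange basis of $\mathcal P_n$ consists of the polynomials
\[
L_s(y)=\frac{2s\,T_n(y)}{T_n'(s)\,(y^2-s^2)},\qquad s=\cos\theta\in Z_n .
\]
Since $|T_n(s_*)|=1/\sqrt2$ and $|T_n'(s)|=n/\sin\theta$, we get
\[
|L_s(s_*)|=\frac{\sqrt2}{n}\,|\tan2\theta| .
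\]
The angles $\theta$ have spacing $\pi/n$ in $(0,\pi/2)$, and $\tan2\theta$ is not integrable there. So $\sum_{s\in Z_n}|L_s(s_*)|\to\infty$ as $n\to\infty$. Put $c_s=-L_s(s_*)/4$, and fix $n$ so large that $\epsilon=2/\sum_s|c_s|$ is less than $1$. Define $\phi_{s_*}$, and $\phi_s$ for $s\in Z_n$, by
\begin{align*}
\phi_{s_*}&=\cos2\alpha\,\big(1+\tfrac12\cos(n-2)\alpha\big)=\cos2\alpha+\tfrac14\cos n\alpha+\tfrac14\cos(n-4)\alpha,\\
\phi_s&=c_s\cos n\alpha\,\big(1-\epsilon\sgn(c_s)\cos(n-2)\alpha\big)=c_s\cos n\alpha-\tfrac\epsilon2|c_s|\big(\cos2\alpha+\cos(2n-2)\alpha\big).
\end{align*}
Condition (i) holds for $m=2$ by the choice of $\epsilon$, and for $m=n$ by Lagrange interpolation. For $m=n-4$ and $m=2n-2$, take $\phi_s=\gamma_{m,s}\cos m\alpha$ on $Z_m$, with the unique coefficients that make (i) true. No other frequencies occur, and (ii) is visible from the formulas.

\emph{Step 2: the source.} With $\delta_s$ denoting the Dirac mass in the first variable of $\LL$, set
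\[
g=\sum_{s\in S}\big(\phi_s(\alpha)\,\delta_s+\phi_s(\alpha+\pi)\,\delta_{-s}\big).
\]
Then $J^*g=g$. The $k$-th moment of $g$ in the first variable is
\[
2\sum_{m\equiv k\ (2)}\ \sum_{s\in S}\gamma_{m,s}s^k\cos m\alpha .
\]
By (i), only $m\le k$ contribute. So this moment is a homogeneous polynomial of degree $k$ in $w(\alpha)$. These are the Helgason--Ludwig range conditions.

Convolve $g$ in the first variable with even mollifiers, apply the range and support theorems \cite[Chapter I]{Hel}, and pass to the limit. This gives $g=Rf$, with $f\ne0$ supported in $\{|x|\le\max S\}$. The Fourier slice theorem shows that $\hat f$ is bounded.

\emph{Step 3: the attenuation.} Take $a$ supported in an annulus $r_1\le|x|\le r_2$, where $\max S<r_1<r_2<1$. Then $R_af=e^{-E}g$, where $E(\ell)$ is the integral of $a$ over the exit half of the chord. By (ii), $\B_af$ vanishes near the circle $\{s\}\times S^1$, for $s\in S$, provided that
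\begin{equation}\label{match}
(E\circ\iota-E)(s,\alpha)=\log P_s(\alpha+\omega(s))-\log P_s(\alpha).
\end{equation}
Since $\B_af$ is invariant under $\iota$, it then also vanishes near $\{-s\}\times S^1$, and hence everywhere. The right side of \eqref{match} is smooth, real and has mean zero.

Write $a=\sum_ma_m(r)e^{im\vartheta}$ in polar coordinates. Let $\vartheta=\alpha+\arcsin s$ be the polar angle of the vertex. At radius $r$, the two rays have polar angles $\vartheta\pm\tau_s(r)$, where $\tau_s(r)=\arccos s-\arccos(s/r)$. So the left side of \eqref{match} equals
\[
-2i\sum_me^{im\vartheta}\int a_m(r)\,e_{m,s}(r)\,dr,\qquad e_{m,s}(r)=\frac{r\sin m\tau_s(r)}{\sqrt{r^2-s^2}} .
\]
Fix $0\le\eta\in C_c^\infty(r_1,r_2)$, not identically zero. Let $M_m$ be the Gram matrix of the functions $e_{m,s}$, $s\in S$, in $L^2(\eta\,dr)$. We claim that the inverses $M_m^{-1}$, $m\ge1$, exist and are uniformly bounded.

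With $s=\cos\theta$, and $U_{m-1}$ the Chebyshev polynomial of the second kind,
\[
e_{m,s}(r)=\sin m\theta\,\frac{r\,T_m(s/r)}{\sqrt{r^2-s^2}}-\cos m\theta\;U_{m-1}(s/r).
\]
Suppose a linear combination vanishes on an interval, and continue it analytically towards smaller $r$. A term with $\sin m\theta\ne0$ blows up at $r=s$. Considering the largest such $s$ first, we see that all these terms are absent.

The remaining terms are multiples of $U_{m-1}(s/r)$, for fewer than $m/2$ values of $s$. The polynomial $U_{m-1}$ has $\lceil m/2\rceil$ nonzero coefficients, in degrees $m-1,m-3,\dots$. A Vandermonde determinant in the variables $s^2$ shows that these terms are absent too. So $M_m$ is invertible.

The derivatives $\tau_s'=-s/(r\sqrt{r^2-s^2})$ are negative and strictly decreasing in $s$. By nonstationary phase, $M_m$ converges to a positive diagonal matrix as $m\to\infty$. This proves the claim.

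We can therefore solve \eqref{match} with $a_m=\eta\sum_s\lambda_{m,s}e_{m,s}$ for $m\ge1$, where $\lambda_{m,s}=O(m^{-\infty})$. Put $a_{-m}=\overline{a_m}$. The resulting series is $\eta$ times a smooth real function. The coefficient $a_0$ does not enter \eqref{match}, and taking $a_0=C\eta$ with $C$ large makes $a\ge0$.
\end{proof}

\begin{eg}
If the sign of $a$ is not restricted, there is a much simpler example, in which the caustic is a point. Let $a=-1$ on $\Omega$ and $f=\partial_{x_1}\delta_0$. Pairing $\B_af(z,\cdot)$ with an even test function $\varphi(\beta)$ gives
\[
2\big\langle f,\ e^{|z-x|}\,|z-x|^{-1}\varphi(\beta(x))\big\rangle .
\]
This vanishes, because $\varphi'(0)=0$ and $e^r/r$ is stationary at $r=1$.
\end{eg}

\subsection{Loss of all derivatives}
Consider a regular polygon, convex or star, inscribed in the unit circle. Its sides are a periodic orbit of $\chi$. We say that $a$ is \emph{unbalanced} on the polygon if its integral over the first halves of the sides differs from its integral over the second halves. The attenuations that are balanced on all such polygons form a proper closed subspace of $C^\infty(\overline\Omega)$. So the hypothesis below holds on an open dense set, which contains arbitrarily small nonnegative attenuations.

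\begin{theorem}\label{loss}
Suppose $a$ is unbalanced on some inscribed regular polygon. Let $K\subset\Omega$ be a compact neighborhood of the incircle of the polygon.
\begin{itemize}
\item[(a)] For every $m$, there is $f\in H^m_K\setminus H^{m+1}$ with $\B_af\in C^\infty$.
\item[(b)] There are no $M$, $C$ and $\theta\in(0,1]$ such that
\[
\|f\|_{L^2}\le C\,\|\B_af\|_{H^M}^\theta\,\|f\|_{H^M}^{1-\theta}
\]
for all smooth $f$ supported in $K$.
\end{itemize}
\end{theorem}

The proof follows a chain that drifts slowly past the periodic orbit. Its weight first grows and then decays, both exponentially. The same mechanism produces the pseudomodes of twisted Toeplitz matrices in \cite{TC}.

\begin{proof}
Let the sides of the polygon have $s=s_0$, where $\omega(s_0)=2\pi j/q$ in lowest terms. Write $b(s,\alpha)$ for the value of $b$ at $(s,\alpha,1,0)$, which lies over the midpoint of the chord. This value is the integral of $a$ over the first half of the next chord, minus its integral over the second half of the present chord. Averaging over rotations gives $\int b(s,\alpha)\,d\alpha=0$. The function
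\[
B(\alpha)=\sum_{i=0}^{q-1}b(s_0,\alpha+2\pi i/q)
\]
therefore has mean zero. By hypothesis, it is not identically zero.

A primitive $I$ of $B$ is nonconstant and has period $2\pi/q$. Choose a maximum point $\alpha_0$ and minimum points $\alpha_-<\alpha_0<\alpha_+$, with $\alpha_+-\alpha_-=2\pi/q$.

Fix $\Lambda>0$. For large $\lambda$, put $\eta=1/(\Lambda\log\lambda)$ and choose $s$ with $\omega(s)=2\pi j/q+\eta$. Consider the chain $p_n=(s,\alpha_0+n\omega(s),1,0)$. Summing in blocks of length $q$ gives a Riemann sum, so
\[
b_n(p_0)=\frac{I(\alpha_0+n\eta)-I(\alpha_0)}{q\eta}+O(1)\qquad\text{for }|n|\eta\le2\pi .
\]
Let $n_\pm$ be the integers nearest to $(\alpha_\pm-\alpha_0)/\eta$. There is a $c_0>0$, independent of $\Lambda$, such that
\begin{equation}\label{gain}
e^{b_n}\le C\quad(n_--1\le n\le n_+),\qquad e^{b_{n_+}}+e^{b_{n_--1}}\le C\lambda^{-c_0\Lambda}.
\end{equation}

We now propagate a wave packet for these $O(\log\lambda)$ steps. We have
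\[
\hat\chi(s,\alpha,\hat s,\hat\alpha)=\big(s,\ \alpha+\omega(s),\ \hat s-\omega'(s)\hat\alpha,\ \hat\alpha\big).
\]
Put $r=\lambda^{-1/4}$. Let $V_n$ be the box centered at $p_n$ with half-widths $(1+|n|)r$ in the variables $s,\hat\alpha$, and $C_1(1+|n|)^2r$ in the variables $\alpha,\hat s$. For $C_1$ large and $n\ge0$, the set $\hat\chi V_n$ lies in $V_{n+1}$ with a margin $r$. The same holds for $\hat\chi^{-1}V_{-n}$ and $V_{-n-1}$. All these boxes have diameter $O(\lambda^{-1/5})$.

Choose cutoffs $\psi_n$ supported in $V_n$, equal to $1$ at distance more than $r/2$ from $\partial V_n$. They can be taken in a bounded subset of the semiclassical symbol class $S_{1/4}$. The calculus for this class \cite[Chapters 4 and 9]{Zw} gives, uniformly in $n\ge0$,
\begin{align*}
(1-\Op\psi_{n+1})\,F^{-1}\Op\psi_n&=O(\lambda^{-\infty})&&\text{in all Sobolev norms},\\
\big(F^{-1}+e^{b(p_n)}(\chi^{-1})^*\big)\Op\psi_n&=O(\lambda^{-1/5})&&\text{on }L^2 .
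\end{align*}
The corresponding statements hold for $F$ and $n\le0$.

Let $e$ be a coherent state at $p_0$ with $\|e\|_{L^2}=1$, and put $u_n=F^{-n}e$. On each Sobolev space, $O(\log\lambda)$ applications of bounded operators increase an error by at most a power of $\lambda$. Negligible errors therefore remain negligible. By induction, $u_n-(\Op\psi_n)u_n$ is negligible, and
\[
\|u_n\|_{L^2}=(1+o(1))\,e^{b_n}+O(\lambda^{-\infty}).
\]

Set $g=\sum_{n=n_-}^{n_+}u_n$. For $n\ne0$ in this range, $|n|\eta$ is at least $\eta$ and stays below $2\pi/q$ by a fixed amount. So $V_n$ is at distance at least $\eta/2$ from $V_0$, and $\langle g,e\rangle=1+O(\lambda^{-\infty})$. Thus $1/2\le\|g\|_{L^2}\le C\log\lambda$. The sum $(1-F)g$ telescopes to $u_{n_+}-u_{n_--1}$, up to a negligible term.

By \eqref{gain} and Lemma \ref{lift}, we obtain smooth $f_\lambda$, supported in $K$, such that for all $m$ and $M$
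\begin{equation}\label{quasi}
\|f_\lambda\|_{H^m}\asymp\lambda^{m+1/2}\|g\|_{L^2},\qquad\|\B_af_\lambda\|_{H^M}\le C\lambda^{M-c_0\Lambda}.
\end{equation}
Since $\Lambda$ is arbitrary, this proves (b).

If (a) failed, the Fr\'echet space $\{f\in H^m_K:\B_af\in C^\infty\}$ would be contained in $H^{m+1}$. By the closed graph theorem, we would have
\[
\|f\|_{H^{m+1}}\le C\big(\|f\|_{H^m}+\|\B_af\|_{H^M}\big)
\]
for some $M$. This contradicts \eqref{quasi} when $\Lambda$ is large.
\end{proof}

\subsection{Comparison with previous results}
The sets $Z_m$ consist of the radii at which the inversion formula of \cite{MH} has vanishing denominators. They were identified in \cite[Section 4.5]{Zh} with the incircles of regular polygons with an even number of sides. When $a=0$, the angular frequencies do not interact. Frequency $m$ then has exactly as many such radii as it has moment conditions, and these conditions force all coefficients to vanish.

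Theorem \ref{kernel} exploits an attenuation that couples different frequencies. The growth of the Lagrange sums in Step 1 is what allows the coupled system to close. Theorem \ref{loss} also depends on the lack of rotational symmetry, since a radial attenuation is balanced on every polygon. Neither effect appears in the models of \cite{HMS,HS}. Both stand in contrast to \cite{MSU,HoMS}, where attenuation removes artifacts.

\begin{remark*}
The source in Theorem \ref{kernel} cannot be replaced by an integrable function as long as $a$ vanishes on a concentric disk containing its support. In that case, for real $f$, the equation $\B_af=0$ makes the sign of $Rf$ change under $\chi$. An irrational rotation does not have the eigenvalue $-1$, so $Rf(s,\cdot)=0$ for almost every $s$. An example in $L^2$, if there is one, must use attenuation within that disk.
\end{remark*}

\end{document}
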